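\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bochner principle in class $\mathcal C$]{A short proof of the Bochner principle for Fujiki class $\mathcal C$ manifolds with vanishing first Chern class}
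\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Biswas, Dumitrescu and Guenancia: on a compact complex manifold with vanishing first Chern class, every nef and big class contains a singular Ricci-flat metric, and all holomorphic tensors are parallel for it on a Zariski open subset. We use a single family of metrics, which are exactly Ricci-flat away from the exceptional divisor of a K\"ahler modification. The Bochner formula then has no curvature term, and parallelism follows from Stokes' theorem. The singular metric is constructed from the same family by one a priori estimate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Yau's solution of the Calabi conjecture \cite{Ya}, every K\"ahler class on a compact K\"ahler manifold with vanishing real first Chern class contains a Ricci-flat metric. For such a metric, a holomorphic tensor $\tau$ satisfies $\Delta|\tau|^2=|\nabla\tau|^2$, and one integration shows that $\tau$ is parallel. This is the Bochner principle. It enters the proof of the Beauville--Bogomolov decomposition theorem \cite{Be}, and it implies that holomorphic geometric structures of affine type on these manifolds are locally homogeneous \cite{Du}.

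Biswas, Dumitrescu and Guenancia extended the principle to manifolds in Fujiki class $\mathcal C$ which carry a nef and big class (see Definition~\ref{pos}). The purpose of this note is to give a simpler proof of their result, \cite[Theorem~A]{BDG}, which reads as follows.

\begin{bigthm}\label{thmA}
Let $Y$ be a compact connected complex manifold with $c_1(Y)=0$ in $H^2(Y,\R)$, and let $[\alpha]\in H^{1,1}_{\partial\overline\partial}(Y,\R)$ be nef and big. There are a closed positive $(1,1)$-current $\om\in[\alpha]$ and a non-empty Zariski open subset $\Om\subset Y$ with the following properties.
\begin{enumerate}
\item The restriction $\om|_\Om$ is a Ricci-flat K\"ahler metric.
\item For all $p,q\ge0$, every $\tau\in H^0(Y,\,T_Y^{\otimes p}\otimes{T_Y^*}^{\otimes q})$ is parallel on $\Om$ with respect to this metric.
\end{enumerate}
\end{bigthm}

The proof in \cite{BDG} takes place on a K\"ahler modification $f:X\to Y$, with exceptional divisor $E=(s=0)$ and K\"ahler form $\om_X$. Following \cite{Gue}, it approximates $f^*\om$ by a two-parameter family of smooth metrics in the classes $f^*[\alpha]+t[\om_X]$, whose Ricci forms regularize the current $-[E]$. The main work is to split the resulting curvature terms in the Bochner formula and to show that they vanish in an iterated limit. This treats sections of ${T_Y^*}^{\otimes q}$. Other tensors are reduced to these on a finite cover, using that $K_Y$ is torsion \cite{To}. Part (1) is obtained by adapting \cite{BEGZ}, and the smooth locus is described with the help of \cite{CT}. The same two-parameter scheme underlies the Bochner principles for singular spaces in \cite{CGGN}, \cite{GP} and, recently, \cite{Da}.

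Our observation is that there is no need to smooth the metrics across $E$. Yau's paper already provides a metric $\om_t\in f^*[\alpha]+t[\om_X]$ which is bounded above on $X$ and Ricci-flat on $X\ssm E$. For a tensor $\tau$ of any type, $\log(1+|f^*\tau|^2_{\om_t})$ is then subharmonic on $X\ssm E$. It grows logarithmically along $E$, with a coefficient which does not depend on $t$. Stokes' theorem bounds the integral of its Laplacian by a fixed multiple of the volume $E\cdot[\om_t]^{n-1}$, where $n=\dim Y$. This volume tends to zero because $f$ contracts $E$. There are no curvature terms to estimate, no second parameter and no covering.

We also prove part (1) directly, with the same metrics. One application of the Alexandrov--Bakelman--Pucci argument gives a Laplacian estimate without any prior $\mathcal C^0$ estimate (Proposition~\ref{estimate}). Thus the proof uses none of the results of \cite{BDG}, \cite{BEGZ}, \cite{CT} or \cite{To}. Apart from textbook material, it relies on the existence of a K\"ahler modification and of a K\"ahler current with logarithmic poles \cite{De,DP}, and on Yau's theorem in a fixed K\"ahler class. These are used in \cite{BDG} as well.

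Several ideas are borrowed. The function $\log(1+|\tau|^2)$, the classes $f^*[\alpha]+t[\om_X]$ and the role of $E\cdot f^*[\alpha]^{n-1}=0$ come from \cite{BDG} and \cite{Gue}, in a line of work going back to Enoki \cite{En}. Multiplying a tensor by a power of $s$ to absorb its poles is done in \cite{CGGN}. Proposition~\ref{estimate} combines the Chern--Lu inequality with Tsuji's barrier \cite{Ts} and with the contact set argument that B\l ocki \cite{Bl1} and Sz\'ekelyhidi \cite{Sz} apply to the potential.

The applications in \cite{BDG} follow from Theorem~\ref{thmA}. For one of them, \cite[Theorem~C]{BDG}, the deduction can be shortened too, and we include it in Section~\ref{geom}.

\begin{bigthm}\label{thmB}
Let $Y$ be as in Theorem~\ref{thmA}, and let $g$ be a holomorphic Riemannian metric on $Y$. Then $Y$ has a finite unramified cover by a complex torus on which $g$ becomes translation invariant.
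\end{bigthm}

\section{Ricci-flat currents and the Bochner principle}

\subsection{Positivity and K\"ahler modifications}

We write $dd^c=\sqrt{-1}\,\partial\overline\partial$. The Laplacian of a K\"ahler form $\eta$ in dimension $n$ is $\Delta_\eta u=\tr_\eta dd^cu$, so that $(\Delta_\eta u)\,\eta^n=n\,dd^cu\wedge\eta^{n-1}$.

\begin{defi}\label{pos}
Let $(Y,\om_Y)$ be a compact hermitian manifold and $\alpha$ a smooth closed real $(1,1)$-form. The class $[\alpha]\in H^{1,1}_{\partial\overline\partial}(Y,\R)$ is \emph{nef} if, for each $\ep>0$, it contains a smooth form $\ge-\ep\om_Y$. It is \emph{big} if it contains a K\"ahler current, that is, a current $\ge\ep\om_Y$ for some $\ep>0$.
\end{defi}

The following lemma is standard.

\begin{lemm}\label{model}
If $[\alpha]$ is big, there exist a modification $f:X\to Y$ with $X$ smooth, a K\"ahler form $\om_X$, a proper analytic subset $Z\subset X$ containing the exceptional locus of $f$, and a smooth function $\psi\le0$ on $X\ssm Z$ tending to $-\infty$ along $Z$, such that
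\begin{equation}\label{barrier}
f^*\alpha+dd^c\psi\,\ge\,\om_X\qquad\text{on }X\ssm Z.
\end{equation}
\end{lemm}

\begin{proof}
By Demailly's regularization theorem \cite{De}, after rescaling $\om_Y$ there is a current $\alpha+dd^c\psi_0\ge\om_Y$ such that $\psi_0$ is smooth outside a proper analytic set $Z_0$ and has logarithmic poles along $Z_0$. By \cite[Theorem~3.4 and its proof]{DP}, a compact manifold carrying a K\"ahler current becomes K\"ahler after finitely many blow-ups with smooth centers. Let $f:X\to Y$ be their composition.

There is an effective divisor $F=(s_F=0)$, whose support is the exceptional locus, such that $-F$ is $f$-ample. So $\mathcal O_X(F)$ has a metric whose curvature $\Theta_F$ satisfies $f^*\om_Y-\ep\Theta_F>0$ for some $\ep>0$. Choose a K\"ahler form $\om_X\le f^*\om_Y-\ep\Theta_F$. Then $Z=f^{-1}(Z_0)\cup F$ and $\psi=\psi_0\circ f+\ep\log|s_F|^2-C$, for $C$ large, have the required properties.
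\end{proof}

\begin{set}\label{setting}
Let $Y$ and $[\alpha]$ be as in Theorem~\ref{thmA}, let $n=\dim Y$, and fix $f,\om_X,Z,\psi$ as in Lemma~\ref{model}. The Jacobian of $f$ is a section $s$ of $K_X\otimes f^*K_Y^{-1}$. Its divisor $E$ has the exceptional locus as its support, and $\operatorname{codim}f(E)\ge2$. The map $f$ is an isomorphism from $X\ssm Z$ onto the Zariski open set
\[
\Om:=Y\ssm f(Z).
\]
Since $c_1(Y)=0$, we have $c_1(E)=c_1(K_X)$. By the $\partial\overline\partial$-lemma on $X$, the bundle $\mathcal O_X(E)$ has a metric with curvature form $\Theta=-\Ric\om_X$. We scale it so that $|s|\le1$. On $X\ssm E$ we have
\begin{equation}\label{PL}
dd^c\log|s|^2\,=\,-\Theta\,=\,\Ric\om_X.
\end{equation}
\end{set}

\subsection{Singular Ricci-flat metrics}

We use Yau's theorem in the form which allows the volume form to vanish along a divisor.

\begin{thm}[{\cite[Theorem~3]{Ya}}]\label{yau}
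Let $(X,\beta)$ be a compact K\"ahler manifold of dimension $n$, let $s$ be a holomorphic section of a hermitian line bundle, and let $dV$ be a smooth positive volume form with $\int_X|s|^2dV=\int_X\beta^n$. There is a continuous function $\vp$ on $X$, smooth on $\{s\ne0\}$, such that the current $dd^c\vp$ has bounded coefficients on $X$, and $\beta+dd^c\vp$ is a K\"ahler form on $\{s\neq0\}$ with $(\beta+dd^c\vp)^n=|s|^2dV$.
\end{thm}

In Setting~\ref{setting}, the class $f^*[\alpha]+t[\om_X]$ is K\"ahler for $0<t\le1$, because $[\alpha]$ is nef. Theorem~\ref{yau} gives
\begin{equation}\label{MA}
\om_t=f^*\alpha+t\om_X+dd^c\vp_t,\qquad \om_t^n=c_t|s|^2\om_X^n,\qquad \sup_X\vp_t=0,
\end{equation}
where $c_t=\int_X(f^*\alpha+t\om_X)^n\big/\int_X|s|^2\om_X^n>0$. By \eqref{PL}, \emph{the metric $\om_t$ is Ricci-flat on $X\ssm E$}. We denote its Laplacian by $\Delta_t$.

Below, constants $C$ are independent of $t$, while constants $C_t$ may depend on $t$. We have $c_t\le C$. The eigenvalues of $\om_t$ with respect to $\om_X$ are at most $C_t$ and their product is $c_t|s|^2$. Hence
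\begin{equation}\label{rough}
C_t^{-1}|s|^2\,\om_X\,\le\,\om_t\,\le\,C_t\,\om_X.
\end{equation}
Also $dd^c\vp_t\ge-C\om_X$ and $\sup\vp_t=0$, so the family $(\vp_t)$ is relatively compact in $L^1(X)$, by the usual compactness property of quasi-plurisubharmonic functions.

\begin{prop}\label{estimate}
There are constants $A,C$, independent of $t$, such that
\[
|s|^2\tr_{\om_t}\om_X\,\le\,Ce^{-A\psi}\qquad\text{on }X\ssm Z.
\]
\end{prop}

\begin{proof}
Put $H=\tr_{\om_t}\om_X$. Since $\om_t$ is Ricci-flat, the Chern--Lu inequality (\cite{Lu}; see also \cite[\S7]{Ru}) gives $\Delta_t\log H\ge-CH$, where $C$ depends only on an upper bound for the bisectional curvature of $\om_X$. Together with \eqref{PL}, \eqref{barrier} and \eqref{MA}, this yields a constant $B>0$, independent of $t$, such that on $X\ssm Z$
\[
\Delta_t\log(|s|^2H)\ge-BH,\qquad \Delta_t(\psi-\vp_t)\ge H-n.
\]
By compactness, there is a constant $K$ such that every point of $X$ is the center of a coordinate ball $\B=\{|z|\le1\}$ on which $K^{-1}\om_X\le dd^c|z|^2\le K\om_X$. Set
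\[
A=B+K+1,\qquad Q=\log(|s|^2H)+A(\psi-\vp_t).
\]
By \eqref{rough}, $Q$ tends to $-\infty$ along $Z$, so it attains its maximum $M$ at a point of $X\ssm Z$. As $\vp_t\le0$, it suffices to prove $M\le C$. Take the ball $\B$ centered at this point, and let $w=|z|^2-Q$. Then
\begin{equation}\label{super}
\Delta_tw\,\le\,KH+BH-A(H-n)\,=\,nA-H\qquad\text{on }\B\ssm Z.
\end{equation}

Let $P$ be the set of interior points of $\B\ssm Z$ at which $Q\ge M-1$ and the real Hessian $D^2w$ is semipositive. For $\xi\in\R^{2n}$ with $|\xi|<1$, the function $w-\xi\cdot z$ equals $-M$ at the origin, is larger than $-M$ on $\partial\B$, and tends to $+\infty$ along $Z$. So it has an interior minimum outside $Z$, of value at most $-M$. This minimum point lies in $P$, and the gradient of $w$ there is $\xi$. Thus the gradient of $w$ maps $P$ onto a set containing the open unit ball, and the area formula gives, for the Lebesgue measure,
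\begin{equation}\label{area}
\operatorname{vol}(\B)\,\le\,\int_P\det D^2w.
\end{equation}

On $P$ we have $dd^cw\ge0$, so \eqref{super} gives both $H\le nA$ and $\Delta_tw\le nA$. The first inequality bounds the eigenvalues of $\om_t$ from below. Their product is at most $C$, so $\om_t\le C\om_X$ on $P$. The second inequality now bounds the Euclidean Laplacian of $w$ on $P$. As $D^2w\ge0$, we get $\det D^2w\le C$ on $P$, and \eqref{area} gives $\operatorname{vol}(P)\ge C^{-1}$.

Finally, $M-1\le Q\le\log(nA)+A|\vp_t|$ on $P$. Averaging over $P$ and using the $L^1$ bound for $\vp_t$, we obtain $M\le C$.
\end{proof}

\begin{coro}\label{limit}
There are a sequence $t_j\to0$ and a closed positive current $\om\in[\alpha]$ such that $\om|_\Om$ is a Ricci-flat K\"ahler metric and $\om_{t_j}\to f^*\om$ in $\mathcal C^\infty_{\rm loc}(X\ssm Z)$.
\end{coro}

\begin{proof}
On each compact subset of $X\ssm Z$, Proposition~\ref{estimate} bounds the eigenvalues of $\om_t$ from below, uniformly in $t$. Since $c_t\le C$, they are bounded from above as well. In particular $c_t\ge C^{-1}$, and $\vp_t$, which is bounded in $L^1$ and has locally bounded Laplacian, is locally bounded uniformly in $t$. The Evans--Krylov and Schauder estimates for \eqref{MA} (see \cite{Bl2}) then give uniform local bounds on all derivatives of $\vp_t$.

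Hence some sequence $\vp_{t_j}$, with $t_j\to0$, converges in $L^1(X)$ and in $\mathcal C^\infty_{\rm loc}(X\ssm Z)$ to a function $\vp$. The current $T=f^*\alpha+dd^c\vp$ is closed and positive, and it is a Ricci-flat K\"ahler metric on $X\ssm Z$. Take $\om=f_*T=\alpha+dd^c(f_*\vp)$.
\end{proof}

This proves part (1) of Theorem~\ref{thmA}.

\subsection{Parallelism of tensors}

Part (2) comes from the following inequality, in which the norms and the Chern connection $\nabla$ are those of $\om_t$.

\begin{thm}\label{bochner}
In Setting~\ref{setting}, let $\tau\in H^0(Y,\,T_Y^{\otimes p}\otimes{T_Y^*}^{\otimes q})$, let $\sigma$ be its pull-back to $X\ssm E$, and put $N=p+q+1$. For $0<t\le 1$,
\begin{equation}\label{main}
\int_{X\ssm E}\frac{|\nabla\sigma|^2}{(1+|\sigma|^2)^2}\,\om_t^n\;\le\;nN\int_X\Theta\wedge(f^*\alpha+t\om_X)^{n-1}.
\end{equation}
\end{thm}

\begin{proof}
Consider the smooth function
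\[
v=\log(1+|\sigma|^2)+N\log|s|^2\qquad\text{on }X\ssm E.
\]
As $\om_t$ is Ricci-flat there, the Bochner formula reads $\Delta_t|\sigma|^2=|\nabla\sigma|^2$. Using $\big|\partial|\sigma|^2\big|\le|\sigma|\,|\nabla\sigma|$ and \eqref{PL}, we get
\[
\Delta_tv\,\ge\,\frac{|\nabla\sigma|^2}{(1+|\sigma|^2)^2}-N\tr_{\om_t}\Theta.
\]
By Cramer's rule, $(df)^{-1}=O(|s|^{-1})$, so $|\sigma|^2_{\om_X}\le C|s|^{-2p}$. Then \eqref{rough} gives $|\sigma|^2\le C_t|s|^{-2(p+q)}$. Therefore $v$ tends to $-\infty$ along $E$. The form $(\tr_{\om_t}\Theta)\,\om_t^n=n\,\Theta\wedge\om_t^{n-1}$ is bounded on $X$, so Lemma~\ref{stokes} below applies. It bounds the left-hand side of \eqref{main} by
\[
nN\int_X\Theta\wedge(f^*\alpha+t\om_X+dd^c\vp_t)^{n-1}.
\]
The term $dd^c\vp_t$ can be dropped. Indeed, this is Stokes' theorem for smooth potentials, and $\vp_t$, having bounded Laplacian, is a limit of smooth functions in $W^{2,n}(X)$.
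\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
As $t\to0$, the integral on the right-hand side of \eqref{main} tends to
\[
\int_X\Theta\wedge(f^*\alpha)^{n-1}=2\pi\int_E(f^*\alpha)^{n-1},
\]
which is zero because $\dim f(E)\le n-2$. By Corollary~\ref{limit}, along the sequence $t_j$ the nonnegative integrand on the left converges, uniformly on compact subsets of $X\ssm Z$, to the same expression for the metric $f^*\om$. This limit must vanish identically. So $\sigma$ is parallel for $f^*\om$ on $X\ssm Z$, which means that $\tau$ is parallel for $\om$ on $\Om$.
\end{proof}

It remains to prove the elementary lemma used above.

\begin{lemm}\label{stokes}
Let $(U,\eta)$ be a K\"ahler manifold of dimension $n$, and let $v$ be a smooth real function on $U$ such that all the sets $\{v\ge-k\}$ are compact. Suppose that $\Delta_\eta v\ge a-b$, where $a$ and $b$ are continuous, $a\ge0$ and $b\in L^1(\eta^n)$. Then $\int_Ua\,\eta^n\le\int_Ub\,\eta^n$.
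\end{lemm}

\begin{proof}
Let $\chi$ be a smooth convex function on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. The function $\chi(v+k)$ has compact support, so
\[
0=\int_U\Delta_\eta\big(\chi(v+k)\big)\,\eta^n\,\ge\,\int_U\chi'(v+k)\,(a-b)\,\eta^n.
\]
As $k\to\infty$, the function $\chi'(v+k)\ge0$ increases to $1$. Apply monotone convergence to the term in $a$ and dominated convergence to the term in $b$.
\end{proof}

\begin{rema}
The current $\om$ is the one considered in \cite{BDG}. Indeed, the non-pluripolar product $\langle T^n\rangle$ puts no mass on $Z$, so it equals $(\lim c_t)|s|^2\om_X^n$, which has total mass $\int_Y\alpha^n$. This is the equation defining the singular Ricci-flat metric in \cite[\S2.3]{BDG}, and its solution is unique by \cite[Theorem~A]{BEGZ}.

Nothing is lost on the open set either. Since $\Om$ is dense, holomorphic tensors are parallel on every open set where $\om$ is a K\"ahler form. Moreover, we used only the conclusion of Lemma~\ref{model}. So $f$ may be any K\"ahler modification, and $\psi$ may be the potential of any K\"ahler current with analytic singularities in $f^*[\alpha]$, to which one adds a small multiple of $\log|s|^2$. Thus $T$ is a K\"ahler form on the ample locus of $f^*[\alpha]$ away from $E$, as in \cite{BDG}.
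\end{rema}

\section{Holomorphic geometric structures}\label{geom}

\subsection{Local homogeneity}

The set $\Om$ is connected, so Theorem~\ref{thmA} has the following consequence.

\begin{coro}
A holomorphic tensor on $Y$ which vanishes at one point of $\Om$ vanishes identically.
\end{coro}

This is the only form in which the Bochner principle enters the proof of \cite[Theorem~B]{BDG}, on the local homogeneity of geometric structures of affine type and on the fundamental group. That deduction, given in \cite[\S3.2]{BDG} and based on \cite{Du}, applies unchanged.

\subsection{Holomorphic Riemannian metrics}

A holomorphic Riemannian metric is an everywhere nondegenerate holomorphic section $g$ of $\mathrm S^2T_Y^*$. Its Levi-Civita connection $\nabla^g$ is the torsion-free holomorphic connection on $T_Y$ which preserves $g$. As in \cite{BDG}, we show that $\om$ is flat and extend it to $Y$. A comparison of types replaces the holonomy argument used there.

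\begin{proof}[Proof of Theorem~\ref{thmB}]
On $\Om$, the Chern connection $\nabla$ of $\om$ is torsion-free, and it preserves $g$ by Theorem~\ref{thmA}. The difference $S=\nabla-\nabla^g$ is a $(1,0)$-form with values in $\operatorname{End}T_Y$. The expression $g(S_{u_1}u_2,u_3)$ is symmetric in $u_1,u_2$ and skew in $u_2,u_3$, so $S=0$. The curvature of $\nabla$ has type $(1,1)$ and that of $\nabla^g$ has type $(2,0)$. Hence both vanish on $\Om$, and $\nabla^g$ is flat on $Y$.

Let $U\subset Y$ be a coordinate ball. In a $\nabla^g$-parallel frame on $U$, the matrix of the metric $\om$ is constant on the connected dense subset $U\cap\Om$. So $\om|_\Om$ extends to a hermitian metric on $Y$, which is K\"ahler and flat by continuity. By Bieberbach's theorem, a finite unramified cover of $Y$ is a flat complex torus. The pull-back of $g$ to this torus is parallel, hence translation invariant.
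\end{proof}

\end{document}
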